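# How Many Jobs Does a Closed Queueing Network Need? A Sharp Law for Networks of Any Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A fixed number $K$ of jobs circulate among $m$ buffers, and a scheduler with limited flexibility tries to keep the servers busy. Banerjee, Kanoria and Qian showed that, under complete resource pooling, the optimal throughput loss of a fixed network decays with an explicit exponent $\bar\gamma$ as $K\to\infty$. We determine the number of jobs $K^*(\epsilon)$ needed for loss $\epsilon$, **uniformly over networks**.

For sparse networks, and up to logarithmically many jobs per buffer, $K^*(\epsilon)$ is the sum of two terms. The first is an *onset*: within a constant factor, the number of jobs needed for an inverse-polynomial loss. The second is $\bar\gamma^{-1}\log(1/\epsilon)$, with sharp leading constant. We also give a cut formula for the onset, accurate to polylogarithmic factors, which holds without resource pooling. Neither term can be dropped. Finally, exponent-optimal Scaled MaxWeight policies can need nearly $m^2$ jobs where $m\,\mathrm{polylog}\,m$ suffice.

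## 1 Introduction

Closed queueing networks model systems in which serving a request relocates a resource, such as ride-hailing and bike sharing. Banerjee, Kanoria and Qian (2018), henceforth BKQ, found the best exponential rate $\bar\gamma$ at which throughput loss can decay in the number of jobs $K$. They approached it with Scaled MaxWeight (SMW) policies. Their result suggests a sizing rule: for loss $\epsilon$, deploy $\bar\gamma^{-1}\log(1/\epsilon)$ jobs.

That result fixes the network and sends $K$ to infinity. A city, however, has many locations and few idle vehicles at each. The limit does not say whether the exponent is relevant to such a system, and the converse bound of BKQ carries a factor $K^{-m}$. This leaves the question behind the large deviations analysis open: *how many jobs does a given network need?*

We answer it with bounds whose constants do not depend on the network. The main finding is that the asymptotic exponent takes effect almost as early as it could. Once there are enough jobs to make the loss inverse-polynomially small, a constant-factor increase and a logarithmic safety stock put the system in the large deviations regime.

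**Informal description of the model.** We use the model of BKQ. Service tokens arrive at random, each with a server and a destination. The scheduler takes a job from a buffer compatible with the server and moves it to the destination, or else wastes the token. The loss is the long-run fraction of tokens wasted.

### 1.1 Main contributions

Let $N$ be the number of compatible buffer–server pairs. Let $\eta$ be the smaller of the least token probability and the slack in the pooling condition.

1. **A sharp law for every network** (Theorem 1). With $\epsilon_0=(\eta/120)^3$ and any $\delta\in(0,1/2]$,
$$K^*(\epsilon)\le\Big(\frac{1+\delta}{\bar\gamma}+\delta m\Big)\log\frac1\epsilon+\frac{C}{\delta^3}\Big(K^*(\epsilon_0)+N\log\frac1\eta\Big),$$
where $C$ is universal. For $\epsilon\le\epsilon_0$, both $K^*(\epsilon_0)$ and $\frac{1}{(1+\delta)\bar\gamma}\log\frac{\delta\eta^2}{4\epsilon}$ are lower bounds.

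2. **A cut formula for the onset** (Theorem 2). Up to polylogarithmic factors, each set of buffers must hold as many jobs as the ratio of the traffic across its boundary to the *steerable* part of that traffic. Resource pooling is not needed for this.

3. **Limits of the asymptotic theory** (Propositions 1 and 2). Exponent-optimal SMW policies can need a factor $m/\mathrm{polylog}\,m$ more jobs than necessary. On other networks, every policy needs polynomially more jobs than the exponent suggests.

**Technical contributions.** One policy must handle both the everyday fluctuations at all buffers and the rare events that drain a single set. We combine two Lyapunov functions by infimal convolution. One constrains the gradient, and so fixes the exponent. The other constrains the curvature, and so absorbs the fluctuations. The main step extracts the second function from an arbitrary good policy, and shows that it needs only a small fraction of the scheduler's flexibility.

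### 1.2 Applications

**Shared transportation.** Jobs are vehicles, tokens are ride requests, and $K^*(\epsilon)$ is the fleet needed for service level $1-\epsilon$ when travel times are ignored. Consider any connected regular graph of bounded degree, with requests on the edges and uniform destinations. Corollary 2 shows that the sizing rule above is correct to a factor $1+o(1)$ once $\log(1/\epsilon)\gg\log^5m$, even if the graph is a poor expander.

**Payoffs.** Theorem 2 also covers admission and assignment decisions with arbitrary bounded costs (Remark 1).

### 1.3 Literature review

**Closed networks.** Banerjee, Freund and Lykouris (2022) obtain a gap of order $m/K$ with state-independent control. Kanoria and Qian (2024) obtain a gap of order $1/K$ without knowing the arrival rates. Balseiro, Brown and Chen (2021) study pricing in large hub-and-spoke networks. The formula for $\bar\gamma$, and the piecewise linear function $\ell$ used below, come from BKQ.

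**Large deviations in queueing control.** Atar, Dupuis and Shwartz (2003) characterize optimal exponents of a fixed network through differential games. Venkataramanan and Lin (2013) obtain them from Lyapunov functions. For open switched networks, Shah, Walton and Zhong (2014) control both means and tails through a product-form network. Liang, Tang and Xu (2026) bound queue peaks by a logarithmic term plus a geometric threshold, with worst-case lower bounds. In our bound, both terms are optimal for each individual network.

**Graphical allocation.** Bansal and Feldheim (2022) use the decompositions of Räcke to balance loads on regular graphs within polylogarithmic factors of the optimum; see also Okechukwu (2026b). Theorem 2 borrows their idea of treating decision biases as flows. Greedy rules are known to fail on long cycles (Okechukwu 2026a), and backpressure is known to build queue gradients along paths (Bui, Srikant and Stolyar 2011). Proposition 1 exploits the latter effect.

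**Tools.** We use exponential drift bounds in the style of Hajek (1982), and the device of averaging a subsolution over translations (Krylov 2000).

### 1.4 Organization of the paper

Sections 2 and 3 give the model and the policies. Section 4 states the main result and Section 5 proves it. Section 6 gives the cut formula, and Section 7 concludes. The remaining proofs are in the appendices.

**Notation.** We write $e_i$ for a unit vector, $\mathbf 1_S$ for the indicator vector of $S$, and $x(S)=\sum_{i\in S}x_i$. The letters $c,C$ denote positive universal constants that may change from line to line.

## 2 The Model and Preliminaries

### 2.1 Basic setting

There are $m\ge2$ buffers and finitely many servers. Server $j$ has a nonempty set $\partial(j)$ of compatible buffers, and $N=\sum_j|\partial(j)|$. The state is a vector $X\in\mathbb Z_+^m$ with total $K$.

In each period one token arrives, independently of the past. It has type $\tau=(j,k)$ with probability $\phi_\tau$. We list only types with $\phi_\tau>0$, and every server has at least one. Put $\phi_j=\sum_k\phi_{jk}$ and $\phi_{\min}=\min_\tau\phi_\tau$. The scheduler either picks a nonempty buffer $i\in\partial(j)$, which changes the state by $e_k-e_i$, or wastes the token. This is the embedded chain of the Poisson model in BKQ.

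**Assumption 1 (Connectedness).** Some sequence of token types can carry a job from any buffer to any other.

### 2.2 Optimal scheduling control

Policies may be randomized and may depend on the history. The *loss* of a policy is the upper limit of the expected fraction of tokens wasted. Let $P^*(K)$ be the least possible loss, and let
$$K^*(\epsilon)=\min\{K\ge1:P^*(K)\le\epsilon\}.$$

Under Assumption 1 the scheduler can **reset** the system from any state to any other in expected time at most $Km/\phi_{\min}$. It moves the jobs one at a time, along paths of fewer than $m$ tokens, and wastes all other tokens.

The decision process is therefore finite and communicating. So $P^*(K)$ does not depend on the initial state, and it equals the probability of waste under a stationary distribution of some stationary policy (Puterman 1994, Chapters 8–9).

### 2.3 Complete resource pooling

For a set $S$ of buffers, define
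$$\mu_S=\sum_{\partial(j)\subseteq S,\ k\notin S}\phi_{jk},\qquad \lambda_S=\sum_{\partial(j)\not\subseteq S,\ k\in S}\phi_{jk}.$$
These are the rate at which jobs are forced out of $S$ and the largest rate at which they can enter.

**Assumption 2 (Limited flexibility).** $\mu_S>0$ for some $S$.

**Assumption 3 (Complete resource pooling).** $\lambda_S>\mu_S$ whenever $\mu_S>0$.

For a probability vector $\alpha$ on the buffers, set
$$\gamma(\alpha)=\min_{S:\mu_S>0}\alpha(S)\log\frac{\lambda_S}{\mu_S},\qquad\bar\gamma=\max_\alpha\gamma(\alpha)=\gamma(\alpha^*).$$
BKQ index these quantities by sets $J$ of servers. The two versions agree, because the maps $J\mapsto\bigcup_{j\in J}\partial(j)$ and $S\mapsto\{j:\partial(j)\subseteq S\}$ never increase $\lambda$, decrease $\mu$, or enlarge the set of buffers involved.

Assumption 1 gives $\lambda_S>0$ for every nonempty proper $S$. Hence
$$\eta=\min\Big\{\phi_{\min},\ \min_{S\text{ nonempty, proper}}(\lambda_S-\mu_S)\Big\}$$
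is positive. Put $\Lambda=\log(1/\eta)$.

Every buffer is a destination and has a compatible server. Also $\log(\lambda_S/\mu_S)\ge\log(1+\eta)\ge\eta/2$. Taking $\alpha$ uniform for the last bound, we get
$$m\le\eta^{-1},\qquad m\le N\le\eta^{-2},\qquad \bar\gamma^{-1}\le2m/\eta.\tag{1}$$

## 3 Potential MaxWeight Policies

The policy SMW$(\alpha)$ serves the compatible buffer with the largest $X_i/\alpha_i$. Its weights look at one buffer at a time. We allow them to depend on the whole state.

**Definition 1 (Potential MaxWeight).** Fix a differentiable convex function $\Phi$ on $\mathbb R^m$, a shift $q$, a level $L$ and a home state $X^0$. Assume that $\Phi(X^0-q)<L$, and that no buffer is empty when $\Phi(X-q)<L$.

While $\Phi(X-q)<L$, compute the *prices* $\theta=-\nabla\Phi(X-q)$ and serve the compatible buffer with the lowest price. When $\Phi(X-q)\ge L$, reset to $X^0$ and start again.

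Tokens are wasted only during resets. For $\Phi(x)=\sum_i\alpha_ie^{-x_i/\alpha_i}$ and $q=0$, the lowest-price rule is SMW$(\alpha)$.

## 4 Main Result

**Theorem 1 (Main Result).** *There is a universal constant $C$ with the following property. Take any network satisfying Assumptions 1–3 and let $\epsilon_0=(\eta/120)^3$. For all $\epsilon\in(0,1)$ and $\delta\in(0,1/2]$:*

1. ***No policy beats the exponent:***
$$K^*(\epsilon)\ge\frac1{(1+\delta)\bar\gamma}\log\frac{\delta\eta^2}{4\epsilon}.$$

2. ***The exponent is attained from the onset:*** *a Potential MaxWeight policy has loss at most $\epsilon$ with at most*
$$\Big(\frac{1+\delta}{\bar\gamma}+\delta m\Big)\log\frac1\epsilon+\frac C{\delta^3}\big(K^*(\epsilon_0)+N\Lambda\big)$$
*jobs.*

Fixing the network and letting $\epsilon\to0$ and then $\delta\to0$ recovers the optimal exponent of BKQ. The theorem also applies when the network grows. For all $\epsilon\le\epsilon_0$ it gives, with universal constants,
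$$c\Big(K^*(\epsilon_0)+\frac{\log(1/\epsilon)}{\bar\gamma}\Big)\le K^*(\epsilon)\le C\Big(K^*(\epsilon_0)+\frac{\log(1/\epsilon)}{\bar\gamma}+N\log\frac1\epsilon\Big).$$

**Intuition.** The bound has the form of a concentration inequality. The onset $K^*(\epsilon_0)$ plays the role of a median, and reflects fluctuations in all directions at once. The coefficient $\bar\gamma^{-1}$ reflects only the worst single set of buffers. The theorem says that these two costs add, although the scheduler must act online and cannot tell a fluctuation from the start of a rare event.

**Proof approach.** At prices $\theta$, one step changes $\Phi$ by a linear term plus a curvature term. A constraint on $\theta$ gives the linear term an exponential moment of at most one. If the average curvature is a small fraction of the restoring drift, then $e^\Phi$ is a supermartingale away from the center. An infimal convolution inherits the gradient constraints of all its parts, and its curvature is no larger than that of any part. It can therefore meet both requirements.

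**Knowledge requirements.** The policy uses $\phi$. Its potential is built from a value iteration on $\mathbb R^m$, and we do not claim that it can be computed in polynomial time.

### 4.1 Scaled MaxWeight and the exponent alone are inadequate

Both of the following propositions are proved in Appendix E. The networks in them satisfy Assumptions 1–3.

**Proposition 1 (SMW can be polynomially suboptimal).** *For every even $m\ge4$ there is a network with $N\le3m$ and $\eta\ge c/m^2$ such that*
$$K^*(\epsilon)\le Cm\big(\log(1/\epsilon)+\log^5m\big)\quad\text{for all }\epsilon\in(0,1).$$
*On this network, every SMW$(\alpha)$ with $\gamma(\alpha)\ge\bar\gamma/m$ needs $K\ge cm^2/\log m$ to have loss at most $1/(6m)$.*

**Proposition 2 (The onset can dominate).** *For every $m\ge3$ there is a network with $N\le7m$, $\eta\ge1/(4m)$ and $\bar\gamma^{-1}\le2m$, but*
$$K^*\big(1/(4m)\big)\ge(m-2)^2/128-m.$$

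## 5 Analysis of Potential MaxWeight Policies: Proof of Theorem 1

### 5.1 Prices and the converse bound

For $\theta\in\mathbb R^m$ and $\tau=(j,k)$, let
$$\Delta_\tau(\theta)=\min_{i\in\partial(j)}\theta_i-\theta_k,\qquad g(\theta)=-\sum_\tau\phi_\tau\Delta_\tau(\theta).$$
Under the lowest-price rule, $\Delta_\tau$ is the first-order change in the potential, and $g$ is the restoring drift.

**Lemma 1 (Prices).**

(a) *$g(\theta)\ge\eta(\max_i\theta_i-\min_i\theta_i)$.*

(b) *There are probability vectors $\bar p_j$ on $\partial(j)$ such that the vectors $\bar v_\tau=e_k-\bar p_j$ satisfy $\sum_\tau\phi_\tau\bar v_\tau=0$. Consequently $g=\sum_j\phi_jg_j$, where $g_j(\theta)=\bar p_j\cdot\theta-\min_{i\in\partial(j)}\theta_i$.*

(c) *If $a'>0$, $a'\ge\alpha^*/\bar\gamma$, $\theta\ge0$ and $a'\cdot\theta\le1$, then $\sum_\tau\phi_\tau e^{\Delta_\tau(\theta)}\le1$.*

We fix such vectors $\bar p_j$ from now on.

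**Lemma 2 (Converse).** *For all $K\ge1$ and $\delta\in(0,1]$, we have $P^*(K)\ge\frac14\delta\eta^2e^{-(1+\delta)\bar\gamma K}$.*

Both lemmas are proved in Appendix A.

### 5.2 A potential extracted from a good policy

The next lemma is the main step. A policy with small loss may use all of the available flexibility. The lemma turns it into a function whose average curvature is only a fraction $\sigma$ of the restoring drift. The price is a factor $O(1/\sigma)$ in the number of jobs. The proof is in Appendix B.

**Lemma 3.** *Let $\kappa\in(0,1/2]$, $\sigma\in(0,1]$ and $K_0=K^*(\kappa)<\infty$. There are a convex function $\Psi:\mathbb R^m\to\mathbb R$ and a point $y^0\ge0$ such that:*

(a) *$\Psi(y)\ge\max(0,-y_1,\dots,-y_m)$ for all $y$, $\Psi(y^0)=0$, and*
$$\mathbf 1\cdot y^0\le\frac5\sigma\Big(K_0+16m\log\frac{4m}\kappa\Big);$$

(b) *whenever $-\theta$ is a subgradient of $\Psi$ at $y$,*
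$$\sum_\tau\phi_\tau\Psi(y+\bar v_\tau)-\Psi(y)\le\sigma g(\theta)+2\kappa.$$

Under Assumptions 1–3, $K^*(\kappa)$ is always finite. This follows from Section 6, which does not use Theorem 1 to prove it.

### 5.3 Combining the potentials

Fix $\delta\in(0,1/10]$ and set
$$\sigma=\frac{\delta^2}{96},\qquad\kappa=\Big(\frac{\delta\eta}{12}\Big)^3,\qquad\vartheta=1-2\delta+\frac{\delta^2}6,\qquad a=\frac{\alpha^*/\bar\gamma+\delta\mathbf 1}{\vartheta},\qquad A=\mathbf 1\cdot a.$$
Then $a_i\ge\delta$ for all $i$, and $A\le3\eta^{-2}$ by (1).

Let $\ell(r)=\max(0,-r_1/a_1,\dots,-r_m/a_m)$. Let $H_j$ be the space of vectors supported on $\partial(j)$ with sum zero. With $\Psi$ from Lemma 3, define
$$\Phi(x)=\min\Big\{\frac{\Psi(y)}\delta+\ell(r)+\frac\delta2\|u\|_2^2+\kappa\sum_j\sum_{i\in\partial(j)}e^{-\sigma w_{ji}}\ :\ x=y+r+u+\sum_jw_j,\ \ w_j\in H_j\Big\}.\tag{2}$$
The four terms respectively absorb the arrival noise, constrain the prices, bound the curvature of a single step, and absorb the noise created by the scheduler's own choices.

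Let $v_\tau(x)=e_k-e_i$ be the move made at $x$ by the lowest-price rule. Let $\deg(i)$ be the number of servers compatible with $i$, and put
$$b_i=\frac1{2\delta^2}+\frac{\deg(i)}\sigma\log\frac1{\delta\sigma\kappa}.$$

**Lemma 4 (Properties of $\Phi$).** *The function $\Phi$ is convex, differentiable, nonnegative, and nonincreasing in each coordinate. Moreover $\Phi(y^0)\le1$, and at every $x$, with $\theta=-\nabla\Phi(x)$:*

(a) *$x_i\ge-a_i\Phi(x)-b_i$ for all $i$;*

(b) *$\theta\ge0$ and $a\cdot\theta\le1$;*

(c) *the numbers $D_\tau=\Phi(x+v_\tau(x))-\Phi(x)-\Delta_\tau(\theta)$ lie in $[0,\delta]$, and*
$$\sum_\tau\phi_\tau D_\tau\le2\sigma g(\theta)+3\kappa/\delta.$$

**Lemma 5 (Exponential drift).** *At every $x$, with $\theta=-\nabla\Phi(x)$,*
$$\sum_\tau\phi_\tau e^{\Phi(x+v_\tau(x))-\Phi(x)}\le1-\frac{\delta^2}{24}g(\theta)+\frac{6\kappa}\delta.$$

Both lemmas are proved in Appendix C.

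### 5.4 Proof of Theorem 1

Part 1 is Lemma 2. We prove part 2, first with $\delta\le1/10$ and the parameters of Section 5.3.

*Step 1: The policy.* Set
$$B=\mathbf 1\cdot(y^0+b)+m,\qquad L_0=2+\frac BA,\qquad L=\frac1{1-\delta}\Big(L_0+\log\frac{12}{\delta\eta^4\epsilon}\Big).$$
Take $q=b+La$ and $X^0=\lceil y^0+q\rceil$, and write $x=X-q$. Since $x^0=X^0-q\ge y^0$, we have $\Phi(x^0)\le1$. By Lemma 4(a), $\Phi(x)<L$ implies $X>0$. So Definition 1 applies, and the number of jobs satisfies
$$K\le B+AL\le2AL.$$

*Step 2: Drift.* Suppose $\Phi(x)\ge L_0$. We use convexity, the identity $\mathbf 1\cdot x=\mathbf 1\cdot x^0$, and Lemma 4(a):
$$\tfrac12\Phi(x)\le\Phi(x)-\Phi(x^0)\le\sum_i(\theta_i-\min\theta)(x_i^0-x_i)\le(\max\theta-\min\theta)\big(B+A\Phi(x)\big).$$
Since $B\le A\Phi(x)$, Lemma 1(a) gives $g(\theta)\ge\eta/(4A)\ge\eta^3/12$. By the choice of $\kappa$, the right side of Lemma 5 is then at most $1$.

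If instead $\Phi(x)<L_0$, Lemma 5 shows that $e^\Phi$ grows by at most $e^{L_0}$ in expectation.

*Step 3: Loss.* Let $T$ be the time from $X^0$ until the next reset begins. If $\mathbb ET=\infty$, the loss is zero. Otherwise, optional stopping gives $e^L\le e+e^{L_0}\,\mathbb ET$, so $\mathbb ET\ge\frac12e^{L-L_0}$.

A reset lasts at most $Km/\eta\le6\eta^{-4}L$ periods in expectation. By the renewal-reward theorem and $L\le\delta^{-1}e^{\delta L}$, the loss is at most
$$12\eta^{-4}Le^{L_0-L}\le12\delta^{-1}\eta^{-4}e^{L_0-(1-\delta)L}=\epsilon.$$

*Step 4: Counting jobs.* Write $\Lambda_\delta=\log\frac1{\delta\eta}$. Lemma 3(a) and (1) give $B\le C\delta^{-2}(K^*(\kappa)+N\Lambda_\delta)$. Lemma 2, with its parameter equal to $1$, gives $\Lambda_\delta/\bar\gamma\le2K^*(\kappa)$. Also $1/((1-\delta)\vartheta)\le1+5\delta$. Substituting into $K\le B+AL$,
$$K^*(\epsilon)\le K\le(1+5\delta)\Big(\frac1{\bar\gamma}+\delta m\Big)\log\frac1\epsilon+\frac C{\delta^2}\big(K^*(\kappa)+N\Lambda_\delta\big).\tag{3}$$

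*Step 5: Replacing $\kappa$ by $\epsilon_0$.* When $\delta=1/10$, the parameter $\kappa$ equals $\epsilon_0$. Apply this case of (3), taking as target loss the $\kappa$ of a general $\delta$. Since $\Lambda/\bar\gamma\le2K^*(\epsilon_0)$, we obtain
$$K^*(\kappa)\le C\log(1/\delta)\big(K^*(\epsilon_0)+N\Lambda\big).$$
Insert this into (3) and replace $\delta$ by $\delta/5$. ∎

## 6 A Cut Formula for the Onset

A *plan* $p$ gives each type $\tau=(j,k)$ a probability distribution on its actions, which are the buffers in $\partial(j)$ and waste. A plan is *balanced* if the mean displacement of the state is zero. Its loss is the probability of waste.

Let $x_\tau(S)$ be the probability that, on a type-$\tau$ token, the plan moves a job across the boundary of $S$. Define the *traffic* and the *steerable traffic* across $S$ by
$$\nu_p(S)=\sum_\tau\phi_\tau x_\tau(S),\qquad\chi_p(S)=\sum_\tau\phi_\tau x_\tau(S)\big(1-x_\tau(S)\big).$$
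A token that always crosses contributes traffic, but no steerable traffic.

**Definition 2.** $K_{\rm cut}(\epsilon)$ is the minimum of $\mathbf 1\cdot\beta$ over vectors $\beta\ge\mathbf 1$ and balanced plans $p$ with loss at most $\epsilon$, subject to
$$\beta(S)\,\chi_p(S)\ge\nu_p(S)\quad\text{for all }S.$$

**Theorem 2 (Cut formula).** *Under Assumption 1 alone, for all $\epsilon,\zeta\in(0,1)$,*
$$K^*(\epsilon)\ge\frac{K_{\rm cut}(\epsilon)}{32}-m,\qquad K^*(\epsilon+\zeta)\le C\,K_{\rm cut}(\epsilon)\,\log^5\frac{K_{\rm cut}(\epsilon)}{\zeta\,\phi_{\min}}.$$

The proof is in Appendix D.

**Remark 1.** Give each action of each type a cost in $[0,1]$, and replace loss by average cost throughout. Theorem 2 holds with the same proof.

Under Assumptions 1–3, consider the plan that follows $\bar p$ but wastes each token with probability $\epsilon$. It is balanced and has $\chi\ge\epsilon\nu$. Thus $K_{\rm cut}(\epsilon)\le m/\epsilon$, and $K^*$ is finite. Theorems 1 and 2 now combine into a law stated in the primitives alone.

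**Corollary 1.** *Under Assumptions 1–3, let $K_c=K_{\rm cut}(\epsilon_0/2)$. For $\epsilon\le\epsilon_0/2$ and $\delta\in(0,1/2]$,*
$$\max\Big\{\frac{K_c}{32}-m,\ \frac{\log(\delta\eta^2/4\epsilon)}{(1+\delta)\bar\gamma}\Big\}\le K^*(\epsilon)\le\Big(\frac{1+\delta}{\bar\gamma}+\delta m\Big)\log\frac1\epsilon+\frac C{\delta^3}\big(\Lambda^5K_c+N\Lambda\big).$$

**Corollary 2.** *Consider a sequence of networks satisfying Assumptions 1–3, with $N=O(m)$, $\eta\ge m^{-O(1)}$ and $\bar\gamma=O(1/m)$. Suppose $\bar p$ can be chosen with $\bar p_{ji}\ge p_0$ on every compatible pair, for a fixed $p_0>0$. If $\log(1/\epsilon)/\log^5m\to\infty$, then*
$$K^*(\epsilon)=(1+o(1))\,\bar\gamma^{-1}\log(1/\epsilon).$$
*The hypotheses hold when the servers are the edges of a connected regular graph of bounded degree on $m\ge3$ buffers, and all server–destination pairs are equally likely.*

## 7 Discussion

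The number of jobs that a closed network needs is governed by two families of cuts. One-sided cuts give the exponent. Two-sided cuts, taken relative to a balanced plan, give the onset. A single policy pays only the sum of the two costs.

Several questions remain open. The term $N\Lambda$ is harmless for sparse compatibility graphs, but it may be wasteful for dense ones. Likewise, the term $\delta m\log(1/\epsilon)$ matters when $\bar\gamma^{-1}\ll m$. We have not optimized the logarithmic power in Theorem 2. It would also be valuable to compute a suitable potential efficiently, and to include travel times.

# Appendix

## A Prices and the converse bound: proofs of Lemmas 1 and 2

**Proof of Lemma 1.** Write $\theta=(\min\theta)\mathbf 1+\sum_rt_r\mathbf 1_{S_r}$, with nested nonempty proper sets $S_r$ and $t_r>0$. Because the sets are nested,
$$\Delta_\tau(\theta)=\sum_rt_r\Delta_\tau(\mathbf 1_{S_r}).$$
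The variable $\Delta_\tau(\mathbf 1_S)$ equals $1$ with probability $\mu_S$, equals $-1$ with probability $\lambda_S$, and is $0$ otherwise.

(a) We have $g(\theta)=\sum_rt_r(\lambda_{S_r}-\mu_{S_r})$ and $\sum_rt_r=\max\theta-\min\theta$.

(b) As the $p_j$ range over probability vectors on $\partial(j)$, the vectors $\sum_\tau\phi_\tau(e_k-p_j)$ form a compact convex set. Its support function is $g\ge0$, so it contains $0$.

(c) For $u\ge0$,
$$\sum_\tau\phi_\tau e^{u\Delta_\tau(\mathbf 1_S)}-1=(e^u-1)(\mu_S-\lambda_Se^{-u}).$$
This is nonpositive at $u=1/a'(S)$, by the definition of $\bar\gamma$. The weights $t_ra'(S_r)$ sum to at most $a'\cdot\theta\le1$. So $\Delta_\tau(\theta)$ is a convex combination of $0$ and the variables $\Delta_\tau(\mathbf 1_{S_r})/a'(S_r)$. Convexity of the exponential gives the claim. ∎

**Proof of Lemma 2.** Let $X$ be stationary under an optimal policy. Choose $S$ attaining $\gamma(\mathbb EX/K)$, and put $Z=X(S)$ and $u=\log(\lambda_S/\mu_S)$. Then $u\,\mathbb EZ\le\bar\gamma K$.

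Let $u'=(1+\delta)u$. A token counted in $\mu_S$ lowers $Z$ by one unless it is wasted. A token counted in $\lambda_S$ raises $Z$ by at most one. No other token raises $Z$. Since $e^{-u'Z}\le1$, stationarity of $e^{-u'Z}$ gives
$$0\ge(e^{u'}-1)\Big[(\mu_S-\lambda_Se^{-u'})\,\mathbb Ee^{-u'Z}-P^*(K)\Big].$$
By Jensen's inequality, $P^*(K)\ge\mu_S(1-e^{-\delta u})e^{-(1+\delta)\bar\gamma K}$. Finally, $\mu_S\ge\eta$ and $1-e^{-\delta u}\ge\delta\eta/4$. ∎

## B Extracting a potential: proof of Lemma 3

*Step 1: A value iteration.* Let $f_0(y)=\max(0,-y_1,\dots,-y_m)$. For convex $f$, define
$$\mathcal Nf(y)=\sum_\tau\phi_\tau f(y+\bar v_\tau)-f(y),\qquad\mathcal G_jf(y)=f(y)-\min_pf\big(y+\sigma(\bar p_j-p)\big),$$
where $p$ ranges over probability vectors on $\partial(j)$. Put $\mathcal G=\sum_j\phi_j\mathcal G_j$ and
$$\mathcal Tf=\max\big\{f_0,\ f+\tfrac12(\mathcal Nf-\mathcal Gf)-\kappa\big\}.$$

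The function $f+\frac12(\mathcal Nf-\mathcal Gf)$ is an average of translates of $f$ and of minima of translates over convex sets. Hence $\mathcal T$ is monotone, and it preserves convexity and the 1-Lipschitz property for $\|\cdot\|_\infty$. The functions $f_n=\mathcal T^nf_0$ are therefore convex, 1-Lipschitz and increasing in $n$. They satisfy $\mathcal Nf_n\ge0$, by Jensen's inequality, and $0\le\mathcal G_jf_n\le1$.

Set $s=5/\sigma$, $h=8\log(4m/\kappa)$ and
$$Y=\{y\ge0:\mathbf 1\cdot y\le s(K_0+2mh)\}.$$

**Claim.** *Each $f_n$ vanishes somewhere in $Y$.*

Suppose that $f=f_n$ does not. On $Y$ we have $f>0=f_0$ and $f\le\mathcal Tf$, so $\mathcal Nf-\mathcal Gf\ge2\kappa$ there. Elsewhere $\mathcal Nf-\mathcal Gf\ge-1$. Steps 2–4 derive a contradiction.

*Step 2: Rescaling and smoothing.* Let $\xi\in\mathbb R^m$ have independent logistic coordinates of scale $8$. Its density $\rho$ is smooth, satisfies $|\partial_i\log\rho|\le1/8$, and gives $\mathbb P(|\xi_i|>t)\le2e^{-t/8}$. Define
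$$Z_x=s(x+h\mathbf 1+\xi),\qquad F(x)=\mathbb Ef(Z_x).$$
Then $F$ is smooth, convex and $s$-Lipschitz for $\|\cdot\|_\infty$. Write $F''(x)[v]$ for its second derivative in direction $v$.

Every second difference of $F$ is the convolution of $\rho$ with a nonnegative function. Also $\rho(z+u)\le e^{\|u\|_1/8}\rho(z)$. Passing to the limit,
$$e^{-1/4}F''(x)[v]\le F''(x+u)[v]\le e^{1/4}F''(x)[v]\qquad\text{whenever }\|u\|_1\le2.\tag{4}$$

Fix a state $x$ with $K_0$ jobs. Write $Z=Z_x$, and evaluate derivatives of $F$ at $x$. We have $Z\in Y$ unless $\|\xi\|_\infty>h$, which has probability at most $\kappa/2$. Thus
$$\mathbb E\,\mathcal Nf(Z)-\mathbb E\,\mathcal Gf(Z)\ge\kappa.\tag{5}$$
By Taylor's formula, (4) and $\sum_\tau\phi_\tau\bar v_\tau=0$,
$$\mathbb E\,\mathcal Nf(Z)=\sum_\tau\phi_\tau\big[F(x+\bar v_\tau/s)-F(x)\big]\le\frac{e^{1/4}}{2s^2}\sum_\tau\phi_\tau F''[\bar v_\tau].\tag{6}$$

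*Step 3: The effect of the scheduler's choice.* Fix $i\in\partial(j)$, and put $d=\bar p_j-e_i$, $t=\sigma/s\le1/5$ and $\Gamma=\mathbb E\,\mathcal G_jf(Z)/t$. We show that
$$\nabla F\cdot d-\tfrac12F''[d]\ge-\tfrac32\Gamma.\tag{7}$$

Let $\psi(z)=(f(z+\sigma d)-f(z))/t$, and let
$$U(x)=\mathbb E\psi(Z_x)=\frac{F(x+td)-F(x)}t.$$
Since $\psi\ge-\mathcal G_jf/t$, we have $U\ge-\Gamma$ and $\mathbb E|\psi(Z)|\le U+2\Gamma$.

By (4), the derivative of $U$ in direction $d$ is at least $e^{-1/4}F''[d]$. Differentiating the density instead shows that it is at most $(\|d\|_1/8)\,\mathbb E|\psi(Z)|\le(U+2\Gamma)/4$. Hence $F''[d]\le(U+2\Gamma)/2$.

Taylor's formula and (4) also give $U\le\nabla F\cdot d+\frac12F''[d]$. Therefore
$$\nabla F\cdot d-\tfrac12F''[d]\ge U-F''[d]\ge\tfrac12U-\Gamma\ge-\tfrac32\Gamma,$$
which is (7).

*Step 4: Contradiction.* Serving $\tau=(j,k)$ from $i$ moves the state by $v=\bar v_\tau+d$. Since $F''$ is a nonnegative quadratic form, $F''[v]\ge\frac12F''[\bar v_\tau]-F''[d]$. By (4) and (7),
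$$F(x+v)-F(x)\ge\nabla F\cdot\bar v_\tau+\frac{e^{-1/4}}4F''[\bar v_\tau]-\frac{3s}{2\sigma}\,\mathbb E\,\mathcal G_jf(Z).$$
The right side does not depend on $i$.

Average over $\tau$ and use (6). We have $e^{-1/2}/2\ge0.3$ and $3s/(2\sigma)=0.3s^2$. By (5), if every token were served, the expected increment of $F$ would be at least $0.3s^2\kappa$, whatever buffers were chosen.

Wasting a token, instead of serving it from an arbitrary compatible buffer, changes the increment by at most $s$. Under the stationary distribution of an optimal policy with $K_0$ jobs, we conclude that
$$0\ge0.3s^2\kappa-s\kappa.$$
This is false because $s\ge5$. The claim follows.

*Step 5: The limit.* The sets $\{f_n=0\}\cap Y$ are nonempty, compact and decreasing, so they share a point $y^0$. Thus $f_n$ increases locally uniformly to a finite convex function $\Psi$ that satisfies (a) and $\Psi=\mathcal T\Psi$.

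The last identity gives $\mathcal N\Psi\le\mathcal G\Psi+2\kappa$. If $-\theta$ is a subgradient at $y$, then $\mathcal G_j\Psi(y)\le\sigma g_j(\theta)$. This proves (b). ∎

## C The combined potential: proofs of Lemmas 4 and 5

**Proof of Lemma 4.** All four terms in (2) are nonnegative. On a sublevel set of the objective, $u$ is bounded and $y,r,w_j$ are bounded below. Each $w_j$ has sum zero, so it is bounded, and hence so are $y$ and $r$. The minimum is therefore attained.

The function $\Phi$ is convex, and it is nonincreasing because $\ell$ is. Taking $y=y^0$ and all other parts zero gives $\Phi(y^0)\le\kappa N\le1$.

Fix a minimizing decomposition of $x$. Adding $v$ to $u$ gives
$$\Phi(x+v)\le\Phi(x)+\delta u\cdot v+\tfrac\delta2\|v\|_2^2.$$
So $\Phi$ is differentiable, and $0\le D_\tau\le\delta$ because $\|v_\tau\|_2^2\le2$.

Adding $v$ to any other single part shows that $-\theta$ is a subgradient of the corresponding term. For $w_j$, this holds along $H_j$. In particular, $-\theta$ is a subgradient of $\ell$, which gives (b).

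For (a), add the following inequalities and use $a_i\ge\delta$:
$$y_i\ge-\delta\cdot\frac{\Psi(y)}\delta,\qquad r_i\ge-a_i\ell(r),\qquad u_i\ge-\delta\cdot\frac\delta2u_i^2-\frac1{2\delta^2},$$
$$w_{ji}\ge-\delta\cdot\kappa e^{-\sigma w_{ji}}-\frac1\sigma\log\frac1{\delta\sigma\kappa}.$$
The last one follows from $e^z\ge z$.

It remains to bound the average of $D_\tau$. Let $i^*$ be the buffer chosen for server $j$, and write $v_\tau=\bar v_\tau+d$ with $d=\bar p_j-e_{i^*}\in H_j$. Add $\bar v_\tau$ to $y$ and $d$ to $w_j$.

Put $\pi_i=\sigma\kappa e^{-\sigma w_{ji}}$. The subgradient condition along $H_j$ says that $\theta-\pi$ is constant on $\partial(j)$. Therefore
$$D_\tau\le\Big[\frac{\Psi(y+\bar v_\tau)-\Psi(y)}\delta+\theta\cdot\bar v_\tau\Big]+\sum_{i\in\partial(j)}\frac{\pi_i}\sigma\big(e^{-\sigma d_i}-1+\sigma d_i\big).$$
Since $-\delta\theta$ is a subgradient of $\Psi$ at $y$, Lemma 3(b) bounds the average of the bracket by $\sigma g(\theta)+2\kappa/\delta$.

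The buffer $i^*$ minimizes $\pi_i$, so it maximizes $w_{ji}$. Since $w_j$ has sum zero, $\pi_{i^*}\le\sigma\kappa$. Using $e^z-1-z\le z^2$ for $|z|\le1$, the last sum is at most
$$\sigma\sum_i\pi_id_i^2\le\sigma(\bar p_j\cdot\pi+\pi_{i^*})=\sigma\big(g_j(\theta)+2\pi_{i^*}\big)\le\sigma g_j(\theta)+2\sigma^2\kappa.$$
Averaging over $\tau$ gives (c). ∎

**Proof of Lemma 5.** Put $\theta'=\theta/\vartheta$, $\Delta'_\tau=\Delta_\tau(\theta')$ and $g'=g(\theta')\ge g(\theta)$. By Lemma 4(b), $(\alpha^*/\bar\gamma+\delta\mathbf 1)\cdot\theta'\le1$. Hence $|\Delta'_\tau|\le1/\delta$, and Lemma 1(c) gives
$$\sum_\tau\phi_\tau e^{\Delta'_\tau}\le1.$$

The inequality $e^z-1-z\ge z^2/(2+|z|)$ now yields $\sum_\tau\phi_\tau(\Delta'_\tau)^2\le3g'/\delta$. With $t=\delta/6$,
$$\sum_\tau\phi_\tau e^{t\Delta'_\tau}\le1-tg'+\frac{3t^2g'}\delta=1-\frac{\delta g'}{12}.$$

The increment of $\Phi$ is the convex combination
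$$\Delta_\tau(\theta)+D_\tau=(1-2\delta)\Delta'_\tau+\delta\,(t\Delta'_\tau)+\delta\,(D_\tau/\delta).$$
Since $D_\tau/\delta\in[0,1]$, we have $e^{D_\tau/\delta}\le1+2D_\tau/\delta$. By convexity,
$$\sum_\tau\phi_\tau e^{\Delta_\tau(\theta)+D_\tau}\le1-\frac{\delta^2g'}{12}+2\sum_\tau\phi_\tau D_\tau.$$
Lemma 4(c) and $4\sigma=\delta^2/24$ complete the proof. ∎

## D The cut formula: proofs of Theorem 2 and Corollary 2

### D.1 Lower bound

Take a stationary optimal policy with $K=K^*(\epsilon)$ jobs. Let $p_\tau$ be the conditional law of the action given the type. This plan is balanced and has loss at most $\epsilon$.

Fix $S$ and write $\nu=\nu_p(S)$ and $\chi=\chi_p(S)$. Let $Z=X(S)$ and let $v$ be its next increment. Put $\bar v=\mathbb E[v\mid\tau]$ and $w=v-\bar v$. Then $\bar v$ is independent of $Z$, and
$$\mathbb E\bar v=0,\qquad\mathbb E\bar v^2=\nu-\chi,\qquad\mathbb Ew^2=\chi,\qquad\mathbb E|w|=2\chi.$$

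Let $h=2\,\mathbb EZ+1$ and $f(z)=(h-z)_+^2$. Markov's inequality gives $\mathbb P(Z\le h-1)\ge1/2$. Also $|f'(Z)|\le2h$ and $v^2\ge\bar v^2/2-w^2$. By stationarity,
$$0\ge\mathbb E\big[f'(Z)v\big]+\mathbb E\big[v^2\,\mathbb I\{Z\le h-1\}\big]\ge-4h\chi+\frac{\nu-\chi}4-\chi.$$
Thus $\nu\le(32\,\mathbb EZ+21)\chi$. The vector $\beta_i=32\,\mathbb EX_i+21$ is feasible, so $K_{\rm cut}(\epsilon)\le32K+21m$. ∎

### D.2 Upper bound

We use two published results.

**Fact 1 (Räcke 2008).** *Every connected capacitated undirected graph on $n\ge2$ nodes admits a family $\mathcal S$ of at most $n^C$ cuts and a linear map with the following property. The map sends each zero-sum vector $y$ to a flow with divergence $y$. On every edge, the ratio of flow to capacity is at most*
$$C\log n\cdot\max_{S\in\mathcal S}\frac{|y(S)|}{\mathrm{cap}(S)}.$$

Here $\mathcal S$ consists of the cuts of the trees in Räcke's convex combination of decomposition trees. The map routes $y$ in each tree and averages the results.

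**Fact 2 (Freedman 1975).** *If a martingale $M$ starts at $0$, has increments bounded by $2$, and has predictable quadratic variation at most $v$ at time $t$, then*
$$\mathbb P(|M_t|\ge z)\le2\exp\big(-z^2/(2v+4z/3)\big).$$

Fix $(p,\beta)$ attaining $K_{\rm cut}=K_{\rm cut}(\epsilon)$, and drop the subscript $p$. Set
$$J=\Big\lceil C_2\log\frac{K_{\rm cut}}{\zeta\phi_{\min}}\Big\rceil,\qquad T=2^J,\qquad R=C_1J^4.$$
Here $C_1$ and then $C_2$ are large universal constants.

*Step 1: Biases as flows.* Give each action a source buffer: the chosen buffer, or the destination $k$ if the token is wasted. Let $\tilde p_\tau$ be the law of the source under the plan, and put $\chi_{il}=\sum_\tau\phi_\tau\tilde p_{\tau i}\tilde p_{\tau l}$. Then $\chi(S)=\sum_{i\in S,\,l\notin S}\chi_{il}$.

Let $\omega$ be an antisymmetric matrix with entries in $[-1,1]$. Multiply the planned probability of each action with source $i$ by $1+\sum_l\tilde p_{\tau l}\omega_{il}$. The result is a probability distribution, bounded by twice the plan. Its mean displacement is $-\operatorname{div}\omega$, where $(\operatorname{div}\omega)_i=\sum_l\chi_{il}\omega_{il}$.

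If the bias $\omega(n)$ is used in period $n$, then
$$\xi_n=X_n-X_{n-1}+\operatorname{div}\omega(n)$$
is a martingale difference. It satisfies $|\xi_n(S)|\le2$, and the conditional variance of $\xi_n(S)$ is at most $2\nu(S)$.

*Step 2: Routing the noise of one window.* For $t=2,4,\dots,T$, form a graph on the buffers and one extra node $\infty$. Edge $\{i,l\}$ has capacity $t\chi_{il}/(2J)$, and edge $\{i,\infty\}$ has capacity $R\beta_i$. For a nonempty set $S$ of buffers,
$$\mathrm{cap}(S)=\frac{t\chi(S)}{2J}+R\beta(S)\ge\max\Big\{R,\ \sqrt{2tR\,\nu(S)/J}\Big\}.\tag{8}$$
This uses $\beta\ge\mathbf 1$ and the constraint $\beta(S)\chi(S)\ge\nu(S)$.

For a dyadic interval $I\subseteq\{1,\dots,T\}$ of length $t\ge2$, let $Y_I=\sum_{n\in I}\xi_n$. Route $Y_I$ by Fact 1, with demand zero at $\infty$. This gives a decomposition, linear in $Y_I$,
$$Y_I=t\operatorname{div}\omega_I+z_I,$$
where $z_I$ is the flow into $\infty$ and $\omega_I$ vanishes on pairs with $\chi_{il}=0$.

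Call $I$ *good* if the flow respects the capacities. In that case $\|\omega_I\|_\infty\le1/(2J)$ and $|z_{I,i}|\le R\beta_i$. For intervals of length one, set $\omega_I=0$ and $z_I=Y_I$; the same bounds hold.

Since $\log(m+1)\le J$, the interval $I$ is good if $|Y_I(S)|\le\mathrm{cap}(S)/(CJ)$ on all cuts of $\mathcal S$. By (8) and Fact 2, each such inequality fails with probability at most $2e^{-cR/J^3}=2e^{-cC_1J}$. There are at most $T^C$ pairs of an interval and a cut. So all intervals are good with probability at least $1-T^{-4}$.

*Step 3: The policy.* Start at $X_0=\lceil4JR\beta\rceil+\mathbf 1$, which uses $K\le CJ^5K_{\rm cut}$ jobs. When a dyadic interval $I$ with halves $I',I''$ ends, add
$$\tilde\omega_I=\omega_I-\tfrac12(\omega_{I'}+\omega_{I''})$$
to the bias for the next $|I|$ periods. Stop at time $T$, or earlier if a bad interval ends. Call this time $T'$. Then reset to $X_0$ and repeat.

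Up to time $T'$, at most one correction of each length is active. Hence $\|\omega(n)\|_\infty\le1$. Moreover,
$$|I|\operatorname{div}\tilde\omega_I=z_{I'}+z_{I''}-z_I.$$

For $n<T'$, split $\{1,\dots,n\}$ into at most $J$ maximal dyadic intervals. If all corrections issued so far had been completed, they would telescope, and $X_n-X_0$ would be the sum of $z_I$ over those intervals. At most $J$ corrections are unfinished, and each accounts for at most $3R\beta_i$ at buffer $i$. Thus
$$|X_{n,i}-X_{0,i}|\le4JR\beta_i.$$
So no buffer is empty before $T'$, and the policy is feasible.

*Step 4: Loss.* Set $\xi_n=0$ after $T'$, and extend $\omega(n)$ to all $n\le T$ by the same linear formulas. The estimate of Step 2 applies to this stopped sequence. By linearity $\mathbb E\,\omega(n)=0$. By Fact 1, $\|\omega(n)\|_\infty\le CJT$ always.

For $n\le T'$, the conditional probability of waste is the loss of $p$ plus a linear function of $\omega(n)$ bounded by $\|\omega(n)\|_\infty$. Since $\mathbb P(T'<T)\le T^{-4}$, these linear terms contribute at most $CJT^2\cdot T^{-4}\le1$ in total expectation.

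A cycle therefore wastes at most $\epsilon\,\mathbb ET'+1+Km/\phi_{\min}$ tokens in expectation. Its expected length is at least $\mathbb ET'\ge T/2$. The loss is at most
$$\epsilon+\frac{2(1+Km/\phi_{\min})}T\le\epsilon+\zeta,$$
provided $C_2$ is large. ∎

### D.3 Proof of Corollary 2

Use the plan $\bar p$, which has no loss. Balance gives $\nu(S)\le2\lambda_S$. Also
$$\chi(S)\ge p_0\sum_{j:\partial(j)\not\subseteq S}\phi_j\bar p_j(S)=p_0\,g(\mathbf 1_S)=p_0(\lambda_S-\mu_S).$$
Since $\log z\le z-1$, we have $(\alpha^*(S)/\bar\gamma)(\lambda_S-\mu_S)\ge\mu_S$. So $\beta=2(\alpha^*/\bar\gamma+\mathbf 1)/p_0$ is feasible, and $K_c\le2(\bar\gamma^{-1}+m)/p_0=O(\bar\gamma^{-1})$. Apply Corollary 1 and let $\delta\to0$ slowly.

On a $D$-regular graph, $N=Dm$ and $\bar p_{ji}=1/2$ is balanced. Connectedness gives $\lambda_S-\mu_S\ge1/(Dm)$ for nonempty proper $S$, and $\phi_{\min}=2/(Dm^2)$. For any $\alpha$, some edge $S$ has $\alpha(S)\le2/m$. That edge has $\lambda_S\le2/m$ and $\mu_S\ge2/(3Dm)$. Hence $\bar\gamma\le(2/m)\log(3D)$. ∎

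## E Examples: proofs of Propositions 1 and 2

In both examples each type has its own server. We write $(P\to k)$ for a type with compatible set $P$ and destination $k$. Probabilities are the listed weights divided by their total $W$.

**Proof of Proposition 1.** Let $m=2n$, with buffers $1,\dots,n$ and $1',\dots,n'$. Form a tree with edges $(i,i+1)$ of weight $r=1/(16n)$ and edges $(i,i')$ of weight $r=1$. Each edge $(u,v)$ carries two types:

- $(\{u\}\to v)$, of weight $r$;
- $(\{u,v\}\to u)$, of weight $2$.

Then $W\le3m$ and $N\le3m$. An edge leaving $S$ adds $r$ to $W\mu_S$ and $2$ to $W\lambda_S$. An edge entering $S$ adds $r$ to $W\lambda_S$ only. So $\lambda_S\ge2\mu_S$, $\eta\ge c/m^2$ and $\bar\gamma\ge(\log2)/m$.

Consider the plan in which $(\{u,v\}\to u)$ takes from $v$ with probability $r/2$. It is balanced and has $\nu\le4\chi$, so $K_c\le4m$. Theorems 1 and 2 give the stated bound on $K^*$.

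Now suppose $\gamma(\alpha)\ge\bar\gamma/m$. The set $S=\{1\}$ gives $\gamma(\alpha)\le\alpha_1\log4$, so $\alpha_1\ge1/(2m^2)$. Consider a stationary distribution of SMW$(\alpha)$ with loss at most $1/(6m)$. Put $y_i=X_i/\alpha_i$ and $U_i=\{y_{i+1}>y_i\}$.

On $U_i$, the type $(\{i,i+1\}\to i)$ moves a job from $i+1$ to $i$. Flow balance across this edge gives $\mathbb P(U_i)\le1/(32n)$.

The types that can change $X_i$ or $X_{i+1}$ have total weight at most $13$. The type $(\{i\}\to i')$ has weight $1$ and lowers $X_i$ by one. Equating the probability flux into and out of $U_i$ gives
$$\mathbb P\Big(X_i\ge1,\ \frac{X_i-1}{\alpha_i}<y_{i+1}\Big)\le14\,\mathbb P(U_i)<\frac1{2n}.$$
The type $(\{i\}\to i')$ is wasted whenever $X_i=0$, so $\sum_{i\le n}\mathbb P(X_i=0)\le W/(6m)\le1/2$.

Hence some state has $X_i\ge1$ for all $i\le n$ and $y_{i+1}\le y_i(1-1/X_i)$ for all $i<n$. In that state,
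$$1\le y_n\le y_1\exp\Big(-\sum_{i<n}\frac1{X_i}\Big)\le2m^2K\,e^{-(n-1)^2/K}.$$
This forces $K\ge cm^2/\log m$. ∎

**Proof of Proposition 2.** Let $m=n+2$, with buffers $s,t,v_1,\dots,v_n$. All types have weight $1$.

- The forced types are $(\{v_i\}\to t)$ and $(\{t\}\to v_i)$.
- The flexible types are $(\{s,v_i\}\to v_i)$, $(\{v_i,t\}\to t)$ and $(\{t,s\}\to s)$.

Thus $W=4n+1\le4m$ and $N=6n+2$.

For a nonempty proper $S$, let $r$ count the $v_i$ separated from $t$ by $S$. Then $W\mu_S=r$. The arcs $s\to v_i\to t\to s$ form a strongly connected digraph, so $W\lambda_S\ge r+1$. Hence $\eta=1/W$.

If $t\notin S$, then $|S|\ge r$. If $t\in S$, then $\lambda_S\ge2\mu_S$. In both cases $|S|\log(\lambda_S/\mu_S)\ge1/2$ whenever $r\ge1$. So $\bar\gamma^{-1}\le2m$.

Take a balanced plan with loss at most $1/(4m)$. Let $w_i$ be the sum of the waste probabilities of the two forced types at $v_i$. Let $f_i$ and $h_i$ be the probabilities that the flexible types move a job from $s$ to $v_i$ and from $v_i$ to $t$, respectively.

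The loss bound gives $\sum_iw_i\le1$. Balance at $s$ gives $\sum_if_i\le1$, and balance at $v_i$ gives $h_i\le f_i+w_i$. Therefore
$$W\chi(\{v_i\})\le2(f_i+w_i),\qquad W\nu(\{v_i\})\ge2-w_i\ge1.$$
Any feasible $\beta$ has $\beta_{v_i}\ge1/(2(f_i+w_i))$. By the Cauchy–Schwarz inequality, $K_{\rm cut}(1/(4m))\ge n^2/4$. The lower bound in Theorem 2 completes the proof. ∎
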